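\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
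\newcommand{\Gro}{\mathbf{K}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vardim}{\mathrm{Var}^{\mathrm{dim}}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rec}{rec}

\begin{document}
\title{The motivic volume without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of Nicaise and Ottem's motivic volume on the Grothendieck ring of varieties graded by dimension. Independence of the model is proved by counting the orbits of one $\Gm$-action in two ways. The argument uses resolution of singularities, but not weak factorization, Bittner's presentation, semi-stable reduction or logarithmic geometry. We compute the volume on all strictly toroidal models; for some of them the original formula needs a correction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
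In \cite[Theorem 3.3.2]{NO}, Nicaise and Ottem lifted the motivic volume to a morphism
$$\Vol\colon \Gro(\Vardim_K)\to \Gro(\Vardim_k)$$
between Grothendieck rings graded by dimension, where $K$ is the field of Puiseux series over a field $k$ of characteristic zero. Both the specialization of stable birational types \cite{NiSh} and the specialization of birational types \cite{KT} follow from its existence.

The volume of a variety is given by a formula on a normal crossings model, and the difficulty is to show that all models give the same answer. Integration on arc spaces \cite{DL} proves this only after inverting the class of the affine line, which destroys the birational information. To our knowledge, two ways of avoiding this inversion have been found. One is the model-theoretic integration of Hrushovski and Kazhdan \cite{HK}. The other, followed in \cite{NiSh,KT,NO}, is the weak factorization theorem \cite{AKMW,AT}. The proof in \cite{NO} invokes that theorem twice: over a ring of power series to compare models, and over $K$ to obtain a graded form of Bittner's presentation \cite{Bi04}. It also depends on semi-stable reduction and on the logarithmic calculations in \cite[Appendix A]{NiSh}.

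The purpose of this note is to show that no factorization is needed. Two models related by a blow-up appear as the source and the sink of a $\Gm$-action on a third one. We count the one-dimensional orbits in its special fiber, first according to where they begin and then according to where they end. At a fixed point outside the source and the sink, the outgoing orbits cancel, except for at most one coordinate axis. The same happens for the incoming orbits, and the two axes contribute equally. Hence the source and the sink contribute equally as well, which is the required identity. The count works for open varieties, so the scissor relations can be checked directly and Bittner's presentation drops out too.

The third model is a birational cobordism in the sense of W{\l}odarczyk \cite{Wl}, and we build it by the blow-up that he attributes to Abramovich; see also \cite{HuKeel}. This is only the opening step in the proof of weak factorization. The hard part of that proof is to remove the singularities of the intermediate quotients, and we never form these quotients. We have not seen the orbit count used for this purpose elsewhere. The other ingredients are known, and we include their proofs. Our local description of the action is a generic form of the theorem of Bia{\l}ynicki-Birula \cite{BB}. Nearby fibers of open varieties go back to \cite{Bi05,GLM}. The toric calculation in Lemma \ref{lemm:toric} is of the same kind as those in \cite[\S3]{KS} and \cite[\S A.2]{NiSh}.

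One point in the statement of \cite[Theorem 3.3.2]{NO} has to be amended. Its formula is asserted for all strictly toroidal models, and in that generality it is false: it assigns two different volumes to $\PP^1\times \PP^1$ (Example \ref{exam:quadric}). The codimension of a stratum must be replaced by a local invariant $\rho$, the exponent that already occurs in \cite{KS,NiSh}. We prove the amended formula for every strictly toroidal model and every $k$. We also recover both formulas of \cite{NO}, unchanged, whenever $\rho$ agrees with the codimension. This includes the strictly semi-stable models on which the volume is defined in \cite{NO}, so our morphism is the same as theirs.

\smallskip
Section \ref{sec:count} contains the orbit count (Proposition \ref{prop:count}) and the resulting additive invariant over a field of Laurent series (Proposition \ref{prop:scissor}). In Section \ref{sec:motvol} we evaluate this invariant on strictly toroidal models and deduce the main result, Theorem \ref{theo:MV}. We end with two examples that explain the amendment.

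\subsection*{Terminology}
Throughout, $k$ is a field of characteristic zero and $\Gm=\mathbb{G}_{m,k}$. We put $R_n=k\llbr t^{1/n}\rrbr$ and $K_n=R_n[1/t]$, and we write $R$ and $K$ for their unions over all $n>0$. Locally closed subsets carry their reduced structure.

For a field $F$, the group $\Gro(\Var_F^{\leqslant e})$ is generated by the isomorphism classes $[X]_e$ of $F$-schemes of finite type of dimension at most $e$, subject to $[X]_e=[Y]_e+[X\setminus Y]_e$ for $Y$ closed in $X$. Constructible sets have classes by additivity. The ring $\Gro(\Vardim_F)$ is the direct sum of these groups, with $[X]_e[X']_{e'}=[X\times_F X']_{e+e'}$. We write $\tau=[\Spec F]_1$ and $\LL=[\A^1_F]_1$.

\section{Counting orbits on a birational cobordism}\label{sec:count}
In this section $n$ is fixed, and $\pi=t^{1/n}$.

\subsection{Reminders on normal crossings models}
A {\em pair} $(\cX,U)$ is a reduced separated $R_n$-scheme $\cX$ of finite type, together with a dense open subscheme $U$ that lies in the generic fiber and is smooth over $K_n$. Its {\em boundary} is $\cX\setminus U$. The pair is {\em snc} if $\cX$ is regular and the boundary is a strict normal crossings divisor. A boundary component is {\em vertical} if it lies in $\cX_k$, and {\em horizontal} otherwise. The blow-up of an arbitrary closed subscheme disjoint from $U$ is called {\em admissible}.

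Besides Nagata compactification and elementary toric geometry, we use the following results. The first two are resolution of singularities.
\begin{itemize}
\item[(R1)] Every pair $(\cX,U)$ becomes snc after a sequence of admissible blow-ups that is an isomorphism over the open locus where the pair is already snc. If $\Gm$ acts on the pair over $R_n$, the centers can be taken invariant \cite[Theorems 1.1.6 and 1.1.13]{Te}. (The boundary components in \cite{Te} are locally principal. To arrange this, first blow up the product of their ideals.)
\item[(R2)] If $(\cX,U)$ is snc and $Z\subset U$ is smooth and closed, then a sequence of admissible blow-ups gives an snc pair in which the closure of $Z$ is regular and transversal to the boundary \cite[Theorem 1.1.9]{Te}.
\item[(R3)] A composition of admissible blow-ups is an admissible blow-up. If $(\cY,U)\to(\cX,U)$ is proper and is the identity on $U$, then some admissible blow-up of $\cX$ factors through $\cY$ \cite[I, 5.1.4 and 5.7.12]{RG}.
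\end{itemize}

For an snc pair $(\cX,U)$ and $j\geq 0$, let $\cX^{(j)}$ be the set of points that lie on exactly $j+1$ vertical components and on no horizontal component. It has dimension at most $\dim(U)-j$. For $e\geq \dim(U)$ we set
$$\psi_e(\cX,U)=\sum_{j\geq 0}(-1)^j[\cX^{(j)}\times \Gm^j]_e\quad\in \Gro(\Var_k^{\leqslant e}).$$

\subsection{Actions of the multiplicative group}\label{ss:actions}
Let $(\cB,V)$ be an snc pair with an action of $\Gm$ over $R_n$, and assume that $\cB$ is covered by invariant affine open subschemes. A function $f$ is {\em homogeneous of weight} $w$ if $f(\lambda x)=\lambda^wf(x)$. We fix $e\geq\dim(V)-1$.

A {\em cylinder} with base $Q$ is a $k$-scheme $Q\times \Gm$ on which $\Gm$ acts through the second factor, with non-zero weight. Every invariant locally closed subset $Y\subset\cB_k$ without fixed points is a finite disjoint union of cylinders. Indeed, take an integral invariant affine open $\Spec S$ in $Y$ and invert finitely many non-zero homogeneous generators of $S$. The weights then form a group $w\Z\neq 0$, and $S=S_0[f^{\pm1}]$ for a unit $f$ of weight $w$. Now use Noetherian induction.

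We give a cylinder with base $Q$ the {\em mass} $(-1)^j[Q\times\Gm^j]_e$ if it lies in $\cB^{(j)}$, and mass $0$ if it lies on a horizontal component. The mass $\mu(Y)$ is the sum of the masses in a partition of $Y$ into such cylinders. The invariant subvarieties of $Q\times\Gm$ are the cylinders over subvarieties of $Q$. Passing to common refinements thus shows that $\mu$ is well defined and additive.

For a set $Z$ of fixed points, let $Z^+$ (resp.~$Z^-$) be the set of points $x$ such that $\lambda x$ has a limit in $Z$ as $\lambda\to0$ (resp.~$\lambda\to\infty$).

\begin{lemma}\label{lemm:local}
Let $b\in\cB_k$ be a fixed point, not necessarily closed. Every invariant open neighbourhood of $b$ contains an invariant affine one, $\Spec S$, with homogeneous elements $z_1,\ldots,z_N\in S$ of weights $w_1,\ldots,w_N$ that have the following properties.
\begin{enumerate}
\item The $z_i$ form a regular system of parameters at $b$, and they cut out the closure $Z$ of $b$ in $\Spec S$. For some $r\leq N$, the boundary components that meet $\Spec S$ have equations $z_1,\ldots,z_r$.
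\item The set $Z^+$ is defined in $\Spec S$ by the $z_i$ with $w_i\leq0$. It is equivariantly isomorphic to the product of $Z$ and the affine space whose coordinates are the $z_i$ with $w_i>0$. The same holds for $Z^-$, with the signs reversed.
\item A homogeneous function that equals $\prod_i z_i^{n_i}$ up to a unit at $b$ has weight $\sum_i n_iw_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any small enough invariant affine neighbourhood $\Spec S$. The prime ideal $\fp$ of $b$ contains $S_w$ for all $w\neq0$. So a homogeneous ideal that is not contained in $\fp$ meets $S_0\setminus\fp$. This has two consequences. A homogeneous rational function that is a unit at $b$ has weight $0$, as one sees from its ideal of denominators; this gives (3). Also, two homogeneous ideals that agree in $S_\fp$ agree after inverting one element of $S_0\setminus\fp$.

The ideals of $b$ and of the boundary components are homogeneous. We can therefore choose a homogeneous regular system of parameters at $b$ that includes equations for the components through $b$. The ideal $\fq=(z_i\mid w_i\leq0)$ becomes prime in $S_\fp$, so it agrees there with one of its minimal primes, which is homogeneous. After shrinking, (1) holds and $T=S/\fq$ is a domain.

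The surjection $(S/\fp)[z_i\mid w_i>0]\to \bigoplus_{a\geq0}\fp^aT/\fp^{a+1}T$ from a polynomial ring is bijective, because it becomes so at $\fp$ and its source is a domain. Hence $\fp^aT/\fp^{a+1}T$ has only weights $\geq a$. By Krull's intersection theorem, the same is true of $\fp^aT$. So the $\fp$-adic filtration is finite in each weight, $T_0=S/\fp$, and $T$ is the polynomial ring $T_0[z_i\mid w_i>0]$. In particular $\Spec T\subset Z^+$. Conversely, a point $x$ of $Z^+$ lies in the invariant open set $\Spec S$, and $\lambda^{w_i}z_i(x)\to0$ forces $z_i(x)=0$ when $w_i\leq 0$. For $Z^-$, invert the action.
\end{proof}

\subsection{Independence of the model}

\begin{prop}\label{prop:count}
Let $(\cX,U)$ and $(\cY,U)$ be snc pairs such that $\cY$ is an admissible blow-up of $\cX$. Then $\psi_e(\cY,U)=\psi_e(\cX,U)$.
\end{prop}
\begin{proof}
{\em Step 1: the cobordism.} Let $I$ be the ideal that is blown up. Let $\Gm$ act on $\cX\times\PP^1$ so that the coordinate $s$ on $\PP^1$ has weight $1$, and let $\cW$ be the blow-up of $\cX\times\PP^1$ along the subscheme defined by $(I,s)$. Over an affine open $\Spec C\subset\cX$, the chart of $\cW$ attached to $f\in I$ is $\Spec C[I/f][s/f]$, an affine line over the corresponding chart of $\cY$. These charts glue to a line bundle $\cL\to\cY$ with the scaling action, which is open in $\cW$. We identify $\cY$ with its zero section.

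The pair $(\cW,U\times\PP^1)$ is snc on $\cL$ and on $\cX\times(\PP^1\setminus\{0\})$. By (R1) it has an equivariant resolution $(\cB,U\times\PP^1)$ that still contains these two open sets. We have only blown up invariant ideals, so $\cB$ is covered by invariant affine opens and Section \ref{ss:actions} applies. The morphism $\cB\to\cX$ is proper and invariant, so every orbit has a limit at $0$ and at $\infty$. The zero section $\cY$ is proper over $\cX$, so it is the closure of $U\times\{0\}$ in $\cB$.

\smallskip
{\em Step 2: the two counts.} By Noetherian induction, we can partition the fixed locus of $\cB_k$ into $\cY_k$, $\cX_k\times\{\infty\}$, and finitely many sets $Z$ as in Lemma \ref{lemm:local}. The non-trivial orbits that begin in $\cY_k$ are the punctured fibers of $\cL_k$. They have total mass $\psi_e(\cY,U)$, and no non-trivial orbit ends in $\cY_k$. Likewise, those that end in $\cX_k\times\{\infty\}$ have total mass $\psi_e(\cX,U)$, and none begins there. Computing the mass of the non-fixed locus of $\cB_k$ in two ways, we find
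$$\psi_e(\cY,U)+\sum_Z\mu(Z^+\setminus Z)=\psi_e(\cX,U)+\sum_Z\mu(Z^-\setminus Z).$$
It remains to prove that $\mu(Z^+\setminus Z)=\mu(Z^-\setminus Z)$ for each $Z$.

\smallskip
{\em Step 3: cancellation.} We use the notation of Lemma \ref{lemm:local}, and call $z_1,\ldots,z_r$ vertical or horizontal according to the components they define. The generic point $b$ of $Z$ lies over $s=0$ but not on $\cY$. Near $b$, the divisor of $s$ is therefore supported on the boundary. Since $s$ has weight $1$, part (3) of the lemma shows that $w_1,\ldots,w_r$ are not all zero. Applying (3) to $\pi$, and to a local equation for the boundary of $\cX$, we also get
$$\sum_{z_i\text{ vertical}}n_iw_i=0\qquad\text{and}\qquad \sum_{i=1}^r n'_iw_i=0$$
with all $n_i$ and $n'_i$ positive.

Suppose first that all vertical coordinates have weight $0$. By the second relation, there are horizontal coordinates of both signs. Then $Z^+$ and $Z^-$ each lie on a horizontal component, and both masses vanish.

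Otherwise, by the first relation, there are vertical coordinates of both signs. Say $z_1$ is vertical and $w_1>0$. For each non-empty $J\subset\{i\mid w_i>0\}$, let $Y_J\cong Z\times\Gm^{|J|}$ be the part of $Z^+$ where exactly the coordinates indexed by $J$ are non-zero. A monomial change of coordinates shows that $Y_J$ is a cylinder with base $Z\times\Gm^{|J|-1}$. If $1\notin J$, then passing from $J$ to $J\cup\{1\}$ adds a factor $\Gm$ to the base, lowers the number of vertical components by one, and does not affect the horizontal ones. Thus
$$\mu(Y_J)+\mu(Y_{J\cup\{1\}})=0.$$
Only $J=\{1\}$ is left unpaired. So $\mu(Z^+\setminus Z)$ is $0$ if $b$ lies on a horizontal component, and it is $(-1)^{r}[Z\times\Gm^{r-2}]_e$ if not. The same argument with a vertical coordinate of negative weight gives the same value for $\mu(Z^-\setminus Z)$.
\end{proof}

\begin{cor}\label{cor:indep}
Let $(\cX,U)$ and $(\cY,U)$ be snc pairs with proper morphisms to an $R_n$-scheme $T$ that agree on $U$. Then $\psi_e(\cX,U)=\psi_e(\cY,U)$.
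\end{cor}
\begin{proof}
Applying (R3) to the closure of $U$ in $\cX\times_T\cY$, we find an admissible blow-up $\cX'$ of $\cX$ that maps to $\cY$. Applying it again, we find an admissible blow-up $\cY'$ of $\cY$, along an ideal $I$, that maps to $\cX'$. By the universal property of blow-ups, $\cY'$ is also the blow-up of $\cX'$ along $I\cO_{\cX'}$. A resolution of $\cY'$ as in (R1) is therefore an admissible blow-up of both $\cX$ and $\cY$, and Proposition \ref{prop:count} applies.
\end{proof}

Taking $T=\cX$, we can now define $\psi_e(\cX,U)$ for an arbitrary pair, as the value on any snc pair $(\cY,U)$ that is proper over $\cX$. Taking $T=\Spec R_n$, we can define $\psi_e(U)$ for every smooth separated $K_n$-scheme $U$ of finite type, as the value on any pair $(\cX,U)$ that is proper over $R_n$.

\subsection{The scissor relations}

\begin{prop}\label{prop:scissor}
There is a morphism of graded groups
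$$\Psi_n\colon\Gro(\Vardim_{K_n})\to\Gro(\Vardim_k)$$
such that $\Psi_n([U]_e)=\psi_e(U)$ whenever $U$ is smooth and separated.
\end{prop}
\begin{proof}
We first show that, for every smooth closed subscheme $Z$ of $U$,
\begin{equation}\label{eq:scissor}
\psi_e(U)=\psi_e(Z)+\psi_e(U\setminus Z).
\end{equation}
We may assume that $U$ and $Z$ are connected and distinct. By (R2), there is a proper snc pair $(\cX,U)$ in which the closure $\cZ$ of $Z$ is regular and transversal to the boundary. Then $(\cZ,Z)$ is snc, and $\cZ^{(j)}=\cX^{(j)}\cap\cZ$. If $\cY$ is the blow-up of $\cX$ along $\cZ$, then $(\cY,U\setminus Z)$ is snc too. The exceptional divisor is horizontal, so $\cY^{(j)}\cong\cX^{(j)}\setminus\cZ$. This proves \eqref{eq:scissor}.

Now let $d\leq e$, and suppose that $\psi_e$ has been extended additively to reduced schemes of dimension less than $d$. For $X$ reduced of dimension at most $d$, choose a smooth separated open $U\subset X$ with $\dim(X\setminus U)<d$, and put $\psi_e(X)=\psi_e(U)+\psi_e(X\setminus U)$. Any smaller choice of $U$ is reached by successively removing smooth closed subschemes of dimension less than $d$. So by \eqref{eq:scissor} the result does not depend on $U$. To check the scissor relation for a closed subset $Y\subset X$, choose $U$ such that each of its connected components lies in $Y$ or misses $Y$.
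\end{proof}

\section{The motivic volume}\label{sec:motvol}
\subsection{Strictly toroidal models}
Following \cite[\S3.2]{NO}, we call a flat separated $R$-scheme $\cX$ of finite type {\em strictly toroidal} if every point of $\cX_k$ has an open neighbourhood with a smooth morphism to some $\Spec R[M]/(\chi^m-t^q)$. Here $M$ is the monoid of lattice points in a strictly convex rational polyhedral cone, $q\in\Q_{>0}$, and $m\in M$ is such that $k[M]/(\chi^m)$ is reduced. We call these morphisms {\em charts}.

It is convenient to describe their targets by polyhedra, as in \cite{KKMS}. Let $\Delta\subset\R^l$ be an $l$-dimensional rational polyhedron that contains no line. We view a monomial $t^ax^u$, with $a\in\Q$ and $u\in\Z^l$, as the affine function $a+\langle u,\cdot\rangle$ on $\R^l$. Let $R[\Delta]$ be the $R$-span, in $K[\Z^l]$, of the monomials that are non-negative on $\Delta$, and let $M_n(\Delta)$ be the monoid of those with $na\in\Z$. The monomials $e_u=t^{-\min_\Delta u}x^u$, for $u$ bounded below on $\Delta$, form a basis of $R[\Delta]$ over $R$. If $n\Delta$ has integral vertices, they also form a basis of $k[M_n(\Delta)]$ over $k[t^{1/n}]$. Hence, for such $n$,
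\begin{equation}\label{eq:poly}
R[\Delta]=k[M_n(\Delta)]\otimes_{k[t^{1/n}]}R,\qquad R[\Delta\times\Delta']=R[\Delta]\otimes_RR[\Delta'].
\end{equation}

The targets of charts are exactly the schemes $\Spec R[\Delta]$. In one direction this follows from \eqref{eq:poly}; the special fiber is reduced because it is $\Z^l$-graded and $e_u^i=e_{iu}$. Conversely, if $k[M]/(\chi^m)$ is reduced and non-zero, then $m$ is non-zero and takes only the values $0$ and $1$ on the primitive ray generators of the dual cone of $M$. The slice $m=1$ of that cone is then a polyhedron $\Delta$ with integral vertices, $M=M_1(\Delta)$, and $R[M]/(\chi^m-t^q)=R[q\Delta]$.

The torus orbits $O_P$ in the special fiber of $\Spec R[\Delta]$ are indexed by the non-empty faces $P$ of $\Delta$. The orbit $O_P$ has codimension $\dim(P)$ in that fiber, and its closure is normal. If a chart sends $y\in\cX_k$ into $O_P$, we set
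$$\rho(y)=\dim(P)-\dim(\rec P),$$
where $\rec P$ is the recession cone of $P$.

\begin{lemma}\label{lemm:rho}
The number $\rho(y)$ is the rank of $\cO_{\cX,y}[1/t]^\times/K^\times\cO_{\cX,y}^\times$. In particular, it does not depend on the chart.
\end{lemma}
\begin{proof}
Let $f\in\cO_{\cX,y}[1/t]^\times$, and descend $f$ and the chart to some $R_n$. Toric prime divisors are normal, so their preimages are locally integral. The divisor of $f$, which is supported on the special fiber, is thus the pullback of a toric Weil divisor. By faithfully flat descent, the latter is Cartier at the image of $y$, so it is defined there by a monomial. Hence our group is generated by monomials. Finally, $x^u$ lies in $\cO_{\cX,y}[1/t]^\times$ if and only if $u$ vanishes on $\rec P$, and in $K^\times\cO_{\cX,y}^\times$ if and only if $u$ is constant on $P$.
\end{proof}

The next lemma is standard, and it is all we need in place of semi-stable reduction.

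\begin{lemma}\label{lemm:exist}
Every smooth and proper $K$-scheme $X$ has a strictly toroidal proper $R$-model whose charts can be chosen with $\Delta$ bounded.
\end{lemma}
\begin{proof}
Descend $X$ to a smooth and proper $K_n$-scheme $X_n$, choose a proper snc pair $(\cX_n,X_n)$, and let $\cX$ be the normalization of $\cX_n\otimes_{R_n}R$. Near a point of the special fiber of $\cX_n$, write $\pi=t^{1/n}=c\,z_1^{N_1}\cdots z_r^{N_r}$, where $c$ is a unit and the $z_i$ define the components through that point. Let $g=\gcd(N_1,\ldots,N_r)$ and $\zeta=\pi^{1/g}\prod_iz_i^{-N_i/g}$. Since $\zeta^g=c$, the function $\zeta$ is regular on the normalization. So the \'etale cover that adjoins a $g$-th root of $c$ has a section over $\cX$, and we may pass to this cover. There we can absorb $c$ into the $z_i$. They then define a morphism to $\Spec R_n[z_1,\ldots,z_r]/(\prod_iz_i^{N_i}-\pi)$, which is smooth where they all vanish, because they are part of a regular system of parameters.

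Normalization commutes with smooth base change, so it remains to treat the ring $R[z_1,\ldots,z_r]/(\prod_iz_i^{N_i}-\pi)$. Complete $\prod_iz_i^{N_i/g}$ by $x_1,\ldots,x_{r-1}$ to a basis of the lattice of monomials in the $z_i$. The generic fiber is $\mu_g\times\Gm^{r-1}$ over $K$, with coordinates $\zeta$ and $x$. Each $z_i$ is a power of $\zeta$ times a monomial $t^{a_i}x^{u_i}$, and these $r$ affine functions cut out a simplex $\Delta\subset\R^{r-1}$. Every monomial that is non-negative on $\Delta$ has a power that is a product of the $z_i$. The normal ring $k[\mu_g]\otimes_kR[\Delta]$ is therefore finite over our ring, and is its normalization. It is \'etale over $R[\Delta]$.
\end{proof}

\subsection{Construction of the motivic volume}
Let $\cX$ be a strictly toroidal proper $R$-scheme with smooth generic fiber $X$. It is of finite presentation. So it descends to a proper scheme over some $R_{n_0}$, together with finitely many charts that cover $\cX_k$. For multiples $n$ of $n_0$, we write $\cX_n$ and $X_n$ for the resulting schemes over $R_n$ and $K_n$.

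\begin{lemma}\label{lemm:toric}
For all sufficiently divisible $n$ and all $e\geq\dim(X)$, we have
$$\Psi_n([X_n]_e)=\sum_{j\geq0}(-1)^j[\rho^{-1}(j)\times\Gm^j]_e.$$
\end{lemma}
\begin{proof}
The left side is $\psi_e(\cX_n,X_n)$. In this form, both sides make sense without properness and satisfy inclusion-exclusion for open covers. So we may assume that there is a single chart. It gives a regular morphism from $\cX_n$ to the toric variety $W=\Spec k[M_n(\Delta)]$, because $k[t^{1/n}]\to R_n$ is regular. Let $\sigma$ be the cone of $W$, and let $m$ be the linear form on $\sigma$ given by the monomial $t^{1/n}$.

Choose a subdivision $\Sigma$ of $\sigma$ into smooth cones that contains all smooth faces of $\sigma$ \cite[Theorem 11.1.9]{CLS}, and let $\cY\to\cX_n$ be the pullback of the associated resolution of $W$. By flatness, $X_n$ maps into the regular locus of $W$. Hence $(\cY,X_n)$ is an snc pair, without horizontal components, and we use it to compute $\psi_e$.

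Fix a face $P$ of $\Delta$ such that the preimage $Z$ of $O_P$ in $\cX_k$ is non-empty. Let $\eta$ be the corresponding face of $\sigma$, and let $\eta_0=\eta\cap m^\perp$, which is the recession cone of $P$. By flatness again, the generic point of the orbit of $\eta_0$ lies in the image of $X_n$. So $\eta_0$ is smooth and belongs to $\Sigma$.

The preimage of $Z$ in $\cY$ is a disjoint union of pieces $Z\times\Gm^{\dim\eta-\dim\theta}$, one for each $\theta\in\Sigma$ whose relative interior lies in that of $\eta$. Such a piece lies on $\dim\theta-\dim\beta$ vertical components, where $\beta=\theta\cap m^\perp$ is a face of $\eta_0$. Writing $j_\beta=\dim\eta-\dim\beta-1$, we find that the preimage of $Z$ contributes
$$\sum_\beta c_\beta\,(-1)^{j_\beta}[Z\times\Gm^{j_\beta}]_e,\qquad\text{where}\quad c_\beta=\sum_{\theta\cap m^\perp=\beta}(-1)^{\dim\eta-\dim\theta}.$$
Modulo the span of a face $\beta$ of $\eta_0$, the relative interiors of those $\theta$ that contain $\beta$ partition the relative interior of the image of $\eta$. Taking compactly supported Euler characteristics gives $\sum_{\beta'\supset\beta}c_{\beta'}=1$. By descending induction, $c_{\eta_0}=1$ and all other $c_\beta$ vanish. Since $j_{\eta_0}$ is the value of $\rho$ on $Z$, the lemma follows.
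\end{proof}

We recall some notation from \cite{NO}. The set $\mathcal{S}(\cX)$ of {\em strata} consists of the connected components of intersections of one or more irreducible components of $\cX_k$. For a stratum $E$, we write $\codim(E)$ for its codimension in $\cX_k$, and $E^o$ for what remains of $E$ after removing all smaller strata. We also set $P(E)=\sum_{E'\supset E}[\Gm^{\codim(E')}]_{\codim(E)}$, where $E'$ runs over the strata that contain $E$.

\begin{theorem}\label{theo:MV}
There is a unique ring morphism
$$\Vol\colon\Gro(\Vardim_K)\to\Gro(\Vardim_k)$$
with the following property. If $\cX$ is a strictly toroidal proper $R$-scheme whose generic fiber $X$ is smooth, and $e\geq\dim(X)$, then
\begin{equation}\label{eq:vol}
\Vol([X]_e)=\sum_{j\geq0}(-1)^j[\rho^{-1}(j)\times\Gm^j]_e.
\end{equation}
Suppose moreover that $\rho=\codim(E)$ on $E^o$ for every stratum $E$; this is automatic when the charts can be chosen with $\Delta$ bounded. Then
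\begin{align}
\Vol([X]_e)&=\sum_{E\in\mathcal{S}(\cX)}(-1)^{\codim(E)}[E^o\times\Gm^{\codim(E)}]_e\label{eq:open}\\
&=\sum_{E\in\mathcal{S}(\cX)}(-1)^{\codim(E)}[E]_{e-\codim(E)}P(E),\label{eq:closed}
\end{align}
and these cases already determine $\Vol$.
\end{theorem}
\begin{proof}
By resolution of singularities and induction on the dimension, the classes $[X]_e$ with $X$ smooth and proper generate the group $\Gro(\Vardim_K)$. By Lemma \ref{lemm:exist}, the models with bounded polyhedra therefore determine $\Vol$.

The group $\Gro(\Vardim_K)$ is the direct limit of the groups $\Gro(\Vardim_{K_n})$, since each generator and each relation is defined over some $K_n$. Represent an element $\alpha$ by a compatible family $(\alpha_n)$, for $n$ sufficiently divisible. Then $\Psi_n(\alpha_n)$ is eventually constant, because this holds for our generators by Lemmas \ref{lemm:exist} and \ref{lemm:toric}. We define $\Vol(\alpha)$ to be the eventual value. This is a group morphism, and it satisfies \eqref{eq:vol} by Lemma \ref{lemm:toric}.

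By \eqref{eq:poly}, a product of strictly toroidal models is strictly toroidal. Since $O_{P\times P'}=O_P\times O_{P'}$, the function $\rho$ of the product is the sum of the functions $\rho$ of the factors. So \eqref{eq:vol} shows that $\Vol$ is multiplicative. The model $\Spec R$ gives $\Vol(1)=1$.

It remains to rewrite \eqref{eq:vol} in terms of strata. Suppose that a chart sends $y$ into $O_P$. Preimages of orbit closures are normal, hence locally irreducible. So the components of $\cX_k$ through $y$ correspond to the vertices of $P$. For the same reason the strata are irreducible, and those through $y$ correspond to the faces $Q$ that arise as the smallest face containing some non-empty set of vertices of $P$. The stratum attached to $Q$ has codimension $\dim(Q)$, and its generic point maps into $O_Q$. We have $y\in E^o$ precisely when $E$ corresponds to the largest of these faces, say $Q_y$. If $\Delta$ is bounded, then $Q_y=P$, so that $\rho(y)=\codim(E)$.

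Now assume that $\rho=\codim(E)$ on each $E^o$. Then \eqref{eq:open} is a restatement of \eqref{eq:vol}. Evaluating $\rho$ at the generic points of the strata, we see that all the above faces $Q$ are bounded. They are thus exactly the non-empty faces of the polytope $Q_y$. In \eqref{eq:closed}, expand $P(E)$ and partition $E$ into the sets $(E'')^o$. For strata $E''\subset E'$, the term $[(E'')^o\times\Gm^{\codim(E')}]_e$ then has coefficient
$$\sum_{E''\subset E\subset E'}(-1)^{\codim(E)}.$$
This is an alternating sum over an interval in the face lattice of a polytope. By Euler's relation it vanishes unless $E''=E'$, and the remaining terms give \eqref{eq:open}.
\end{proof}

\subsection{Examples}
In \cite[Theorem 3.3.2]{NO}, formulas \eqref{eq:open} and \eqref{eq:closed} are stated without a condition on $\rho$. The following example, which is of the type considered in \cite[Example 3.2.4]{NO}, shows that no morphism satisfies them in that generality.

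\begin{example}\label{exam:quadric}
Let $\cX\subset\PP^3_R$ be the quadric $z_0z_1=tz_2z_3$. It is smooth over $R$ where $z_0$ or $z_1$ is invertible. Its other two standard affine pieces are isomorphic to $\Spec R[\Delta]$ with $\Delta=\{(a,b)\in\R^2_{\geq0}\mid a+b\geq1\}$. So $\cX$ is a strictly toroidal model of $\PP^1_K\times\PP^1_K$. Its strata are two planes and a line, and the right side of \eqref{eq:open} is
$$2[\A^2_k]_2-[\PP^1_k\times\Gm]_2=\LL^2+\tau^2.$$
The smooth model $\PP^1_R\times_R\PP^1_R$ gives $(\LL+\tau)^2$ instead. These classes are different, since their Euler characteristics are $2$ and $4$. The reason is that $\rho$ drops from $1$ to $0$ at the two points of the line where $z_2z_3=0$. Formula \eqref{eq:vol} takes this into account, and yields $2\LL^2+2\tau^2-(\LL-\tau)^2=(\LL+\tau)^2$.
\end{example}

\begin{remark}\label{rem:bir}
Applications to rationality only use the volume modulo $\tau$. Assume merely that $\rho=\codim(E)$ at the generic point of each stratum $E$, as happens if $\cX$ is strictly semi-stable at those points. The last paragraph of the proof of Theorem \ref{theo:MV} still shows that the faces $Q_y$ are bounded, and that the right sides of \eqref{eq:open} and \eqref{eq:closed} agree. They are also congruent to $\Vol([X]_e)$ modulo $\tau$. Indeed, over an orbit $O_P$ with $P$ bounded, the exponents in \eqref{eq:vol} and \eqref{eq:open} coincide. If $P$ is unbounded, both are smaller than $\dim(P)$, so both contributions are divisible by $\tau$. The birational and stable birational formulas in \cite[Corollary 3.3.5]{NO} are therefore valid for all such models.
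\end{remark}

\begin{example}
The assumption in Remark \ref{rem:bir} cannot simply be omitted. Let $\cX\subset\PP^4_R$ be defined by the $2\times2$ minors of
$$\begin{pmatrix}z_1&tz_0&z_3\\ tz_0&z_2&z_4\end{pmatrix}.$$
The piece $z_0\neq0$ is $\Spec R[\Delta]$ with $\Delta=\{(a,b)\mid 0\leq a\leq2,\ b\geq\max(0,a-1)\}$, and the other pieces are of the kinds found in Example \ref{exam:quadric}. The generic fiber is a smooth cubic scroll, whose volume is $(\LL+\tau)^2$ by its constant model. The strata are three planes, two lines and a point, so the right side of \eqref{eq:open} is congruent to $2\LL^2$ modulo $\tau$, rather than $\LL^2$. Here the point has codimension $2$, while $\rho=1$ there.
\end{example}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk.
Torification and factorization of birational maps.
{\em J. Amer. Math. Soc.}, 15:531--572, 2002.

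\bibitem[AT19]{AT}
D.~Abramovich and M.~Temkin.
Functorial factorization of birational maps for qe schemes in characteristic 0.
{\em Algebra Number Theory}, 13:379--424, 2019.

\bibitem[BB73]{BB}
A.~Bia{\l}ynicki-Birula.
Some theorems on actions of algebraic groups.
{\em Ann. of Math. (2)}, 98:480--497, 1973.

\bibitem[Bi04]{Bi04}
F.~Bittner.
The universal Euler characteristic for varieties of characteristic zero.
{\em Compos. Math.}, 140:1011--1032, 2004.

\bibitem[Bi05]{Bi05}
F.~Bittner.
On motivic zeta functions and the motivic nearby fiber.
{\em Math. Z.}, 249:63--83, 2005.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck.
{\em Toric varieties}.
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DL01]{DL}
J.~Denef and F.~Loeser.
Geometry on arc spaces of algebraic varieties.
In {\em European Congress of Mathematics, Vol.~I}, Progr. Math. 201, pages 327--348. Birkh\"auser, 2001.

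\bibitem[GLM06]{GLM}
G.~Guibert, F.~Loeser and M.~Merle.
Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink.
{\em Duke Math. J.}, 132:409--457, 2006.

\bibitem[HK06]{HK}
E.~Hrushovski and D.~Kazhdan.
Integration in valued fields.
In {\em Algebraic geometry and number theory}, Progr. Math. 253, pages 261--405. Birkh\"auser, 2006.

\bibitem[HuK99]{HuKeel}
Y.~Hu and S.~Keel.
A GIT proof of W{\l}odarczyk's weighted factorization theorem.
arXiv:math/9904146.

\bibitem[KS12]{KS}
E.~Katz and A.~Stapledon.
Tropical geometry and the motivic nearby fiber.
{\em Compos. Math.}, 148:269--294, 2012.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat.
{\em Toroidal embeddings I}.
Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KT19]{KT}
M.~Kontsevich and Yu.~Tschinkel.
Specialization of birational types.
{\em Invent. Math.}, 217:415--432, 2019.

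\bibitem[NO20]{NO}
J.~Nicaise and J.~C.~Ottem.
A refinement of the motivic volume, and specialization of birational types.
arXiv:2004.08161.

\bibitem[NS19]{NiSh}
J.~Nicaise and E.~Shinder.
The motivic nearby fiber and degeneration of stable rationality.
{\em Invent. Math.}, 217:377--413, 2019.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson.
Crit\`eres de platitude et de projectivit\'e.
{\em Invent. Math.}, 13:1--89, 1971.

\bibitem[Te18]{Te}
M.~Temkin.
Functorial desingularization over $\mathbf{Q}$: boundaries and the embedded case.
{\em Israel J. Math.}, 224:455--504, 2018.

\bibitem[W{\l}00]{Wl}
J.~W{\l}odarczyk.
Birational cobordisms and factorization of birational maps.
{\em J. Algebraic Geom.}, 9:425--449, 2000.

\end{thebibliography}
\end{document}
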